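\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathsf c}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Sharp Poisson approximation of the Sine$_\beta$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allez and Dumaz proved that Sine$_\beta$ converges weakly to a Poisson process as $\beta\to0$. We find the asymptotic total variation distance between the two processes on a window whose length $L$ may grow at any speed. It is equivalent to an explicit multiple of $\beta L\log(1/\beta L)$ if $\beta L\to0$, converges to an explicit Gaussian profile if $\beta L$ has a positive limit, and tends to $1$ if $\beta L\to\infty$. We treat the circular $\beta$-ensemble in every joint limit $\beta\to0$, $N\to\infty$ as well. We also prove that the Gaussian $\beta$-ensemble has Poisson bulk statistics in the whole range $1/N\ll\beta\ll1$.
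\end{abstract}
\maketitle

\section{Introduction and main results}

The eigenvalues of the classical random matrix ensembles form a gas of particles with logarithmic repulsion. At a general inverse temperature $\beta>0$, the Gaussian version of this gas has density proportional to
\begin{equation}\label{gbe}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\exp\Big(-\frac{N\beta}4\sum_{i=1}^N\lambda_i^2\Big).
\end{equation}
Let $\rho(E)=\frac1{2\pi}\sqrt{4-E^2}$ and fix $E\in(-2,2)$. Valk\'o and Vir\'ag \cite{VV} showed that the points $N\rho(E)(\lambda_i-E)$ converge, for fixed $\beta$, to a stationary process called Sine$_\beta$. We normalize it to have intensity $1$ rather than $1/2\pi$. It is also the limit in law of the circular ensemble \cite{KS,Na}, which consists of $N$ points on $\T=\R/N\Z$ with density proportional to
\[
\prod_{i<j}d(x_i-x_j)^\beta,\qquad d(x)=2|\sin(\pi x/N)|.
\]

Allez and Dumaz \cite{AD} proved that Sine$_\beta$ converges weakly to the Poisson process as $\beta\to0$, and asked what happens when $\beta\to0$ and $N\to\infty$ together. We determine how fast the convergence is, how far in space it extends, and how it breaks down.

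Let $\Pi$ be the law of the unit Poisson process on $\Lambda=[0,L]$. Let $\Delta_N(\beta,L)$ be the total variation distance between $\Pi$ and the law of the circular ensemble restricted to $\Lambda$. The value $N=\infty$ stands for Sine$_\beta$. Put
\[
M(L)=\tfrac14\,\E\big|(n-L)^2-n\big|,\qquad n\sim\mathrm{Poisson}(L).
\]
This function is continuous and positive, and $M(L)\sim L/\sqrt{2\pi e}$ as $L\to\infty$.

The critical profile is built from the function
\[
G(t)=\int_0^\infty\frac{s\,e^{-s|t|}}{s^2+\pi^2}\,ds,\qquad \int_\R G(t)e^{-ikt}dt=\frac{\pi}{\pi+|k|}.
\]
For $(\lambda,\varrho)\in[0,\infty)\times[0,1)$, not both zero, let
\[
k_{\lambda,\varrho}(s)=\sum_{m\in\Z}\lambda G\big(\lambda(s+m/\varrho)\big),\qquad k_{\lambda,0}(s)=\lambda G(\lambda s),\qquad k_{0,\varrho}(s)=\varrho .
\]
The operator on $L^2[0,1]$ with kernel $k_{\lambda,\varrho}(s-t)$ is Hilbert--Schmidt, with eigenvalues $\kappa_j\in[0,1)$. Define
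\[
\Phi(\lambda,\varrho)=d_{\TV}\Big(\bigotimes_j\mathcal N(0,1-\kappa_j),\ \bigotimes_j\mathcal N(0,1)\Big).
\]
By Kakutani's theorem, $0<\Phi(\lambda,\varrho)<1$.

\begin{theorem}\label{main}
Let $\beta\to0$, and let $L=L(\beta)$ be bounded below by a positive constant.
\begin{enumerate}
\item[(i)] If $\beta L\to0$, then $\Delta_\infty(\beta,L)\sim M(L)\,\beta\log\dfrac1{\beta L}$.
\item[(ii)] If $\beta L\to\lambda\in(0,\infty)$, then $\Delta_\infty(\beta,L)\to\Phi(\lambda,0)$.
\item[(iii)] If $\beta L\to\infty$, then $\Delta_\infty(\beta,L)\to1$.
\end{enumerate}
\end{theorem}

Thus Sine$_\beta$ is asymptotically Poisson in total variation if and only if $L=o(1/\beta)$. On a fixed window the exact order of the error is $\beta\log(1/\beta)$. We deduce Theorem \ref{main} from its analogue for finite $N$, in which no relation between $\beta$ and $N$ is imposed.

\begin{theorem}\label{circ}
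Let $\beta\to0$ and $N\to\infty$, and put $\eps=\beta+1/N$. Let $L<N$ be bounded below by a positive constant.
\begin{enumerate}
\item[(i)] If $\eps L\to0$, then $\Delta_N(\beta,L)\sim M(L)\Big(\dfrac1N+\beta\log\dfrac1{\eps L}\Big)$.
\item[(ii)] If $(\beta L,L/N)\to(\lambda,\varrho)\neq(0,0)$, with $\lambda<\infty$ and $\varrho<1$, then $\Delta_N(\beta,L)\to\Phi(\lambda,\varrho)$.
\item[(iii)] If $\beta L\to\infty$ or $L/N\to1$, then $\Delta_N(\beta,L)\to1$.
\end{enumerate}
\end{theorem}

Finally, let $\Delta^{\rm G}_N(\beta,L)$ be the corresponding distance for the points $N\rho(E)(\lambda_i-E)$ of \eqref{gbe}.

\begin{theorem}\label{gauss}
There is a constant $C_E$ such that, for all $\beta>0$, $N\ge1$ and $L\ge1$,
\begin{equation}\label{gbound}
\Delta_N^{\rm G}(\beta,L)\le C_E\Big(\sqrt{\beta L}+\frac{\sqrt L}{\beta N}\Big).
\end{equation}
In particular, the bulk statistics are asymptotically Poisson whenever $\beta\to0$ and $\beta N\to\infty$. If $N^{-2/3}\ll\beta\ll1$, then $\Delta_N^{\rm G}\to0$ when $\beta L\to0$, and $\Delta_N^{\rm G}\to1$ when $\beta L\to\infty$.
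\end{theorem}

For the Gaussian ensemble we do not obtain the exact rate or the critical profile, and we do not treat other potentials.

Let us compare these statements with earlier work. Lebl\'e \cite{Le} recovered the theorem of \cite{AD} by showing that the specific relative entropy with respect to the Poisson process tends to zero. With Pinsker's inequality this gives convergence in total variation on fixed windows, but not the correct rate. Poisson statistics for bounded $\beta N$ were proved in \cite{BGP,NT,La}. Theorem \ref{gauss} covers the remaining sequences $\beta\to0$, which answers the question of \cite{AD} in the bulk. For planar Coulomb gases at intermediate temperatures, see \cite{PPT}.

The kernel $G$ is the one predicted by Debye--H\"uckel theory, with screening length $1/\beta$. Dworaczek Guera, Lambert and Peilen \cite{DLP} recently proved a central limit theorem for smooth linear statistics, with a transition at this scale and the corresponding covariance. The case of constant $\beta N$ on the circle is due to Hardy and Lambert \cite{HL}. Part (ii) of Theorems \ref{main} and \ref{circ} shows that, in the limit, no test on the full configuration distinguishes the process from Poisson better than these Gaussian fluctuations do.

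We do not use the Brownian carousel. Instead we estimate the conditional (Papangelou) intensity, a classical tool in Poisson approximation \cite{SS}. Sine$_\beta$ has no such intensity on the whole line, because it is number rigid \cite{DHLM}, but its restriction to a window has one. We express it by moving a point from outside the window to the inside. The resulting weight has a second moment that is explicit up to one diagonal term. The use of moments of the characteristic polynomial is close in spirit to the work of Assiotis and Najnudel \cite{AN} on correlation functions at fixed $\beta$.

\medskip
{\it Organization of the paper.} Section \ref{sec2} shows that the conditional intensity is, to first order, an explicit linear statistic. Section \ref{sec3} turns this into Theorems \ref{main} and \ref{circ}. Section \ref{sec4} deals with the Gaussian ensemble. Three technical lemmas are proved in the appendix.

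\section{Conditional intensity in a window}\label{sec2}

In this section $X$ is the circular ensemble with $2\le N<\infty$, and $\tau=\beta/2$. We fix $\ell\ge2$ and assume
\begin{equation}\label{standing}
\beta\le\beta_0,\qquad \eps L\le\ell,\qquad L\le(1-1/\ell)N,
\end{equation}
where $\beta_0$ is a small absolute constant. Other constants depend only on $\ell$. We write $|x|$ for the distance to $0$ in $\T$ and $\|\cdot\|$ for the $L^2$ norm in the space variable. We also write $X(u)=\sum_{y\in X}u(y)$ and $\nu(u)=X(u)-\int u$.

\subsection{The screening kernel}
Define a probability density $p$ on $\T$ and a potential $g$ by
\begin{gather*}
p(x)=\sum_{m\in\Z}\beta G(\beta(x+mN))=\sum_{m\in\Z}\frac{\tau\,e^{2\pi imx/N}}{|m|+N\tau},\\
g(x)=-\beta\big(\log d(x)+\mathfrak h\big),\qquad \mathfrak h=\sum_{m\ge1}\Big(\frac1m-\frac1{m+N\tau}\Big).
\end{gather*}
Since $\mathfrak h=\log(N\eps)+O(1)$, we have
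\begin{equation}\label{gsize}
g(x)=-\beta\log(\eps|x|)+O(\beta).
\end{equation}
The nonzero Fourier modes of $g$ have coefficients $\tau/|m|$. Hence
\begin{gather}
g*(\delta_0-p)=p-1/N,\label{screen}\\
p(x)-g(x)-\frac1N=\beta\sum_{m\ge1}\Big(1-\cos\frac{2\pi mx}N\Big)\Big(\frac1m-\frac1{m+N\tau}\Big)=O(\beta^2|x|).\label{pg}
\end{gather}
Moreover,
\begin{equation}\label{pbound}
C^{-1}\eps\,1_{\{\eps|x|\le2\ell\}}\le p(x)\le C\eps\,\frac{\log(2+1/(\eps|x|))}{(1+\eps|x|)^2}.
\end{equation}
Indeed, $G$ is positive and decreasing on $(0,\infty)$, with $G(t)\le C\log(2+1/t)(1+t)^{-2}$. If $\beta N\ge1$, this gives both bounds. If $\beta N\le1$, the upper bound follows from \eqref{gsize} and \eqref{pg}, and the lower bound from $p\ge N^{-1}\int_2^\infty G$.

Let $K$ be the operator on $L^2(\Lambda)$ with kernel $p(x-y)$. The complement of $\Lambda$ contains an adjacent interval of length $1/(\eps\ell)$. So \eqref{pbound} gives $\int_\Lambda p(x-y)dy\le1-C^{-1}$ for $x\in\Lambda$, and $0\le K\le1-C^{-1}$. Let
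\[
R=K(1-K)^{-1}=\sum_{j\ge1}K^j .
\]
For $x\in\Lambda$, let $u_x=R(x,\cdot)\ge0$, extended by zero outside $\Lambda$. Then $\int u_x\le C$. Put
\[
v_x=p*(\delta_x+u_x),\qquad q_x=v_x-u_x,\qquad r_x=(p*u_x)(x).
\]
On $\Lambda$ we have $v_x=u_x$. Thus $q_x$ is a probability density that vanishes on $\Lambda$. It is the exit distribution from $\Lambda$ of the random walk with steps $p$ started at $x$. By \eqref{pbound} and Minkowski's inequality,
\begin{equation}\label{vbound}
\int v_x(y)^2(1+\eps|x-y|)^2dy\le C\eps,\qquad \int v_x^4\le C\eps^3 .
\end{equation}

Let $m=1+\int u_x$. Since $\delta_x-q_x=(\delta_0-p)*(\delta_x+u_x)$, equation \eqref{screen} gives $g*(\delta_x-q_x)=v_x-m/N$. Letting the variable tend to $x$ and using \eqref{pg}, we get $g*q_x(x)=(m-1)/N-r_x$. Integrating against $q_x$ instead, we get $g*q_x(x)-\langle q_x,g*q_x\rangle=\|q_x\|^2-m/N$. Therefore
\begin{equation}\label{energy}
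\langle q_x,g*q_x\rangle-2\,g*q_x(x)=\frac1N+r_x-\|q_x\|^2 .
\end{equation}
Both \eqref{vbound} and \eqref{energy} also hold with $u_x=0$, $r_x=0$ and $q_x=v_x=p_x:=p(x-\cdot)$, by the same proof.

\subsection{Moving one point}
For a configuration $Y$, put $\chi_Y(x)=\prod_{z\in Y}d(x-z)^\beta$. Let $\E_n$ refer to the circular ensemble with $n$ points on $\T$. The reduced Palm law $\P^x$ of $X$ at $x$ is the law of $N-1$ such points $Y$, tilted by $\chi_Y(x)$. So $d\P^x/d\P^y=\chi_Y(x)/\chi_Y(y)$. For $y\in X$, set $a_y(x)=\chi_{X\setminus y}(x)/\chi_{X\setminus y}(y)$. Campbell's formula gives
\begin{equation}\label{move}
\E\sum_{y\in X}a_y(x)F(y,X\setminus y)=\int_\T\E^xF(y,Y)\,dy .
\end{equation}
For a probability density $q$, define
\[
W_q(x)=\sum_{y\in X}q(y)a_y(x),\qquad\text{so that}\quad \E W_q(x)=1 .
\]
The next lemma controls the only term of $\E W_q(x)^2$ that is not explicit.

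\begin{lemma}\label{palm}
Let $H(x-y)=\E^x[\chi_Y(x)/\chi_Y(y)]$. There is an absolute constant $C$ such that, for all $\beta\le\beta_0$, $N\ge2$ and $t\in\T$,
\[
H(t)\le1+C\beta(\beta|t|)^{2/3}.
\]
\end{lemma}

\begin{proposition}\label{second}
For $x\in\Lambda$,
\[
\E\big(W_{q_x}(x)-1\big)^2\le r_x+C\beta\eps,\qquad \E\big(W_{p_x}(x)-1\big)^2\le C\beta\eps .
\]
\end{proposition}

\begin{proof}
Let $(q,r)$ be $(q_x,r_x)$ or $(p_x,0)$. By \eqref{move}, Lemma \ref{palm} and \eqref{vbound}, the diagonal part of $\E W_q(x)^2$ is
\begin{equation}\label{diag}
\int q(y)^2H(x-y)\,dy\le\|q\|^2+C\beta\eps .
\end{equation}

For the off-diagonal part, write $X=Y\cup\{y,y'\}$. The factors $\chi_Y(y)\chi_Y(y')$ in the density of $X$ cancel against the denominators of $a_y(x)a_{y'}(x)$. This part therefore equals
\begin{equation}\label{off}
\Big(1-\frac1N\Big)B\iint q(y)q(y')\Big(\frac{d(x-y)\,d(x-y')}{d(y-y')}\Big)^\beta dy\,dy',
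\end{equation}
where $B=(Z_{N-2}/Z_N)\,\E_{N-2}\chi_Y(x)^2$. Here $Z_n=\Gamma(1+n\tau)/\Gamma(1+\tau)^n$ is the partition function with respect to normalized Lebesgue measure. Morris' integral, which also follows from \eqref{product} and \eqref{gaussF} below, reads
\[
\E_n\chi_Y(x)^2=\prod_{j=0}^{n-1}\frac{\Gamma(1+j\tau)\Gamma(1+(j+4)\tau)}{\Gamma(1+(j+2)\tau)^2}.
\]
The product telescopes. Since $\mathfrak h=\frac{\Gamma'}{\Gamma}(1+N\tau)-\Gamma'(1)$, we obtain
\begin{equation}\label{B}
B=\frac{\Gamma(1+\tau)^3}{\Gamma(1+2\tau)\Gamma(1+3\tau)}\cdot\frac{\Gamma(1+(N+1)\tau)}{\Gamma(1+(N-1)\tau)}=e^{\beta\mathfrak h+O(\beta^2)} .
\end{equation}
Thus \eqref{off} equals $(1-1/N)e^{O(\beta^2)}\iint q(y)q(y')e^{S}$, where
\[
S=g(y-y')-g(x-y)-g(x-y').
\]

Let $t_1,t_2,t_3$ be $\eps|x-y|$, $\eps|x-y'|$, $\eps|y-y'|$, and put $T=\sum_i(t_i^{1/4}+t_i^{-1/4})$. For $\beta_0$ small, \eqref{gsize} gives $|S|\le C\beta T$ and $|e^S-1-S|\le C\beta^2T$. Also $\iint q(y)q(y')T\le C$, by Cauchy--Schwarz and \eqref{vbound}; for $t_3^{1/4}$ use $t_3\le t_1+t_2$. The integral of $S$ is the quantity \eqref{energy}, which is therefore $O(\beta)$. Hence \eqref{off} equals
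\[
\Big(1-\frac1N\Big)\Big(1+\frac1N+r-\|q\|^2+O(\beta^2)\Big)=1+r-\|q\|^2+O(\beta\eps).
\]
Adding \eqref{diag} completes the proof.
\end{proof}

\subsection{Linearization of the conditional intensity}
Let $\xi=X\cap\Lambda$, and let $f$ be the density of its law with respect to $\Pi$. It is bounded, since $N<\infty$. By Mecke's formula, for almost every $x\in\Lambda$, the law of $Y\cap\Lambda$ under $\P^x$ has density $f(\cdot\cup x)$. Since $q_x$ vanishes on $\Lambda$, \eqref{move} gives $\E[W_{q_x}(x)F(\xi)]=\E^xF(Y\cap\Lambda)$. Therefore
\begin{equation}\label{papangelou}
f(\xi\cup x)=\cc_x(\xi)f(\xi),\qquad \cc_x=\E[W_{q_x}(x)\mid\xi].
\end{equation}

\begin{proposition}\label{linear}
Let $e_x=\cc_x-1+\nu(u_x)$ and $\sigma=\|R\|_{\HS}$. Then $\sigma\le C$ and
\[
\E\int_\Lambda\nu(u_x)^2dx\le C\sigma^2,\qquad
\E\int_\Lambda e_x^2\,dx\le C\big(\beta\eps L+\sigma\sqrt{\beta\eps L}\big).
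\]
\end{proposition}

\begin{proof}
By \eqref{vbound}, $\sigma^2\le C\eps L\le C$. Let $u\in L^2(\Lambda)$ and $V=\E\nu(u)^2$. Formula \eqref{move} with $F(y,Y)=p_x(y)(Y(u)+u(y))$ gives
\[
\E[W_{p_x}(x)X(u)]=\E^xY(u)+Ku(x).
\]
By Proposition \ref{second} and Cauchy--Schwarz, it follows that
\begin{equation}\label{pair}
\E^xY(u)-\int u=-Ku(x)+O\big(\sqrt{\beta\eps V}\big).
\end{equation}
Campbell's formula gives $V=\|u\|^2+\int u(x)\big(\E^xY(u)-\int u\big)dx$. Hence
\[
V=\langle u,(1-K)u\rangle+O\big(\|u\|_{1}\sqrt{\beta\eps V}\big).
\]
Since $\|u\|_1\le\sqrt L\|u\|$ and $\beta\eps L\le C$, we deduce $V\le C\|u\|^2$. This proves the first estimate.

Now take $u=u_x$. We have $(1-K)u_x=p_x$ on $\Lambda$, $Ku_x(x)=r_x$ and $\|u_x\|_1\le C$. So
\[
\E\nu(u_x)^2=r_x+O\big(\sqrt{\beta\eps}\,\|u_x\|\big).
\]
Since $q_xu_x=0$, \eqref{move} and \eqref{pair} give
\[
\E\big[(W_{q_x}(x)-1)\nu(u_x)\big]=\E^xY(u_x)-\int u_x=-r_x+O\big(\sqrt{\beta\eps}\,\|u_x\|\big).
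\]
When we expand the following square and use Proposition \ref{second}, the terms $r_x$ cancel:
\[
\E\big(W_{q_x}(x)-1+\nu(u_x)\big)^2\le C\big(\beta\eps+\sqrt{\beta\eps}\,\|u_x\|\big).
\]
Condition on $\xi$, apply Jensen's inequality, and integrate over $x$.
\end{proof}

\section{Asymptotics of the total variation distance}\label{sec3}

\subsection{Two inequalities on the Poisson space}
Write $\E_\Pi$ for expectation under $\Pi$, and $D_xU(\xi)=U(\xi\cup x)-U(\xi)$. By \eqref{papangelou}, $D_xf=f(\cc_x-1)$. In this section $\|\cdot\|$ and $\|\cdot\|_1$ are norms in the variable $x\in\Lambda$.

The first inequality is the Poisson form of the Gaussian $L^1$ Poincar\'e inequality, with its usual semigroup proof.

\begin{lemma}\label{cheeger}
Let $U\in L^2(\Pi)$ and $DU=U'+U''\in L^2(\Pi\otimes dx)$. Then
\[
\E_\Pi|U-\E_\Pi U|\le2\,\E_\Pi\|U'\|+2\,\E_\Pi\|U''\|_1 .
\]
\end{lemma}

\begin{proof}
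Let $h=\operatorname{sign}(U-\E_\Pi U)$. The covariance identity \cite[Chapter 20]{LP} states that
\[
\operatorname{Cov}(U,h)=\int_0^1\E_\Pi\int_\Lambda D_xU\;\E'\big[D_xh(\xi^t\cup\xi')\big]\,dx\,dt .
\]
Here $\xi^t$ retains each point of $\xi$ with probability $t$, the process $\xi'$ is an independent Poisson process of intensity $1-t$, and $\E'$ averages over both. Fix $\xi^t$ and $\varphi\in L^2(\Lambda)$. Mecke's formula for $\xi'$ gives
\[
(1-t)\int\varphi(x)\,\E_{\xi'}D_xh\,dx=\E_{\xi'}\Big[h\cdot\Big(\xi'(\varphi)-(1-t)\int\varphi\Big)\Big]\le\sqrt{1-t}\,\|\varphi\| .
\]
So $x\mapsto\E'D_xh$ has $L^2$ norm at most $(1-t)^{-1/2}$. It is also bounded by $2$. Integrate over $t$.
\end{proof}

The second inequality follows from Wu's modified logarithmic Sobolev inequality \cite{Wu}. For positive integrable $U$, it states that $\operatorname{Ent}_\Pi U\le\E_\Pi\int_\Lambda(D_xU)^2U^{-1}dx$. Apply it to $f+t$ and let $t\downarrow0$. With Proposition \ref{linear}, this gives
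\begin{equation}\label{entropy}
\E_\Pi[f\log f]\le\E\int_\Lambda(\cc_x-1)^2dx\le C .
\end{equation}

We shall compare $f$ with the double Wiener--It\^o integral
\[
I=\frac12\iint_{x\ne y}R(x,y)\,(\xi(dx)-dx)(\xi(dy)-dy).
\]
It satisfies $\E_\Pi I=0$, $\E_\Pi I^2=\sigma^2/2$, $D_xI=\nu(u_x)$ and $\E_\Pi\|DI\|^2=\sigma^2$.

\subsection{Below the screening length}
We prove Theorem \ref{circ}(i). Put $A=1/N+\beta\log(1/\eps L)$. Then $AL\to0$, and $A\ge\eps$ eventually. Also $\beta/A\to0$. By \eqref{gsize} and \eqref{pg}, for $x,y\in\Lambda$,
\[
p(x-y)=A+O\big(\beta+\beta\log(L/|x-y|)\big).
\]
Since $\|R-K\|_{\HS}\le C\|K\|_{\HS}^2$, the kernel of $R$ is within $o(AL)$ of the constant $A$ in $L^2(\Lambda^2)$. Hence $\sigma\sim AL\to0$. With $n$ the number of points of $\xi$, it also follows that
\begin{equation}\label{Iapprox}
\E_\Pi\Big|I-\frac A2\big((n-L)^2-n\big)\Big|=o(AL).
\end{equation}

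We have $\beta\eps L/\sigma^2\sim\beta\eps/(A^2L)\to0$, so Proposition \ref{linear} gives $\E\|e\|=o(\sigma)$. Lemma \ref{cheeger} applied to $f$ yields
\[
\E_\Pi|f-1|\le2\,\E\|\cc-1\|\le C\sigma .
\]
Next, $D_x(f+I)=fe_x+(1-f)D_xI$. A second use of the lemma, followed by Cauchy--Schwarz, gives
\[
\E_\Pi|f-1+I|\le2\,\E\|e\|+2\big(\E_\Pi|f-1|\big)^{1/2}\big(\E_\Pi(1+f)\|DI\|^2\big)^{1/2}\le o(\sigma)+C\sigma^{3/2}.
\]
Together with \eqref{Iapprox}, this shows that
\[
\Delta_N=\tfrac12\E_\Pi|f-1|=A\,M(L)+o(AL).
\]
Since $L$ is bounded below, so is $M(L)/L$. The claim follows. \qed

\subsection{At the screening length}
We prove Theorem \ref{circ}(ii). Now $L\to\infty$, and \eqref{standing} holds for some fixed $\ell$. Proposition \ref{linear} gives $\E\|e\|\to0$.

After rescaling $\Lambda$ to $[0,1]$, the operator $K$ has kernel $k_{\beta L,L/N}(s-t)$. This converges to $k_{\lambda,\varrho}(s-t)$ for $s\neq t$: termwise if $\lambda>0$, and by \eqref{gsize} and \eqref{pg} if $\lambda=0$. By \eqref{pbound} and dominated convergence, $K$ converges in Hilbert--Schmidt norm, and hence so does $R$.

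Approximate the limit of $R$ by finite sums of kernels $\varphi\otimes\varphi$. The double integral of such a kernel is $\nu(\varphi)^2-\xi(\varphi^2)$. The central limit theorem and the law of large numbers then show that, under $\Pi$,
\[
I\Longrightarrow J=\frac12\sum_j\frac{\kappa_j}{1-\kappa_j}(Z_j^2-1),
\]
where the $Z_j$ are independent standard Gaussians. By \eqref{entropy}, the densities $f$ are uniformly integrable. Any subsequence thus has a further subsequence along which $(f,I)\Rightarrow(F,J)$, with $\E F=1$ and $\Delta_N\to\frac12\E|F-1|$.

It suffices to show that $\log F+J$ is constant. Indeed, $F$ then equals $e^{-J}/\E e^{-J}$, which is the density of $\bigotimes\mathcal N(0,1-\kappa_j)$ with respect to $\bigotimes\mathcal N(0,1)$.

For $0<t<1$ and $y\ge0$, put
\[
\Theta_t(y)=\log\frac{y+t}{1+ty},\qquad \theta_t(y)=y\,\Theta_t'(y)\in[0,1].
\]
The function $\Theta_t$ is bounded, with $|\Theta_t'(y)|\le C_t(1+y)^{-2}$ and $|\Theta_t''(y)|\le C_t(1+y)^{-3}$. Treating $|z|\le1/2$ and $|z|>1/2$ separately, we get, for $z\ge-1$,
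\[
\big|\Theta_t(y(1+z))-\Theta_t(y)-\theta_t(y)z\big|\le C_t\min(y,1)\min(|z|,z^2).
\]
Take $y=f$ and $z=\cc_x-1=e_x-D_xI$. Then $\min(|z|,z^2)\le2|e_x|+4(D_xI)^2$. Since $\theta_t(f)\le f/t$, we obtain
\[
\big|D_x(\Theta_t(f)+I)\big|\le(1-\theta_t(f))\,|D_xI|+C_t\big(f|e_x|+(D_xI)^2\big).
\]
By \eqref{vbound},
\[
\E_\Pi\int_\Lambda(D_xI)^4dx=\int_\Lambda\Big(3\|u_x\|^4+\int u_x^4\Big)dx\le CL\eps^2\to0 .
\]
Apply Lemma \ref{cheeger} and pass to the limit along the subsequence. With $m_t=\E\Theta_t(F)$, this gives
\begin{equation}\label{limit}
\E\big|\Theta_t(F)+J-m_t\big|\le C\big(\E(1-\theta_t(F))^2\big)^{1/2}\le C,
\end{equation}
where $C$ does not depend on $t$.

Let $t\to0$. On $\{F>0\}$, which has positive probability, $\Theta_t(F)\to\log F$. By \eqref{limit} and Fatou's lemma, $m_t$ stays bounded. On $\{F=0\}$ we have $\Theta_t(F)\to-\infty$, so Fatou's lemma shows that this event is null. Consequently $\theta_t(F)\to1$ almost surely, and the middle term of \eqref{limit} tends to zero. Thus $\log F+J$ is constant. \qed

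\subsection{Proof of Theorems \ref{main} and \ref{circ}}
For Theorem \ref{circ}(iii), we use that $\Delta_N$ is nondecreasing in $L$.

If $\beta L\to\infty$, then $\beta N\to\infty$. Comparison with the window of length $\lambda/\beta$ gives $\liminf\Delta_N\ge\Phi(\lambda,0)$ for every $\lambda>0$. The Hellinger affinity of the two Gaussian laws that define $\Phi$ is
\[
\prod_j\Big(1-\frac{\kappa_j^2}{(2-\kappa_j)^2}\Big)^{1/4}\le\exp\Big(-\frac1{16}\sum_j\kappa_j^2\Big).
\]
As $\lambda\to\infty$, $\sum_j\kappa_j^2=\iint_{[0,1]^2}\lambda^2G(\lambda(s-t))^2ds\,dt\to\infty$. So $\Phi(\lambda,0)\to1$.

If $L/N\to1$, we may now assume that $\beta N$ has a finite limit $b$. Comparison with the window of length $\varrho N$ gives $\liminf\Delta_N\ge\Phi(\varrho b,\varrho)$. The kernel has integral $1$ over its period $1/\varrho$. Testing it on the constant function shows that $\max_j\kappa_j\ge1-(1-\varrho)/\varrho$. So this lower bound tends to $1$ as $\varrho\to1$. Theorem \ref{circ} is proved.

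To reach Sine$_\beta$ we need one more fact.

\begin{lemma}\label{tvconv}
For fixed $\beta\le\beta_0$ and $L$, we have $\Delta_N(\beta,L)\to\Delta_\infty(\beta,L)$ as $N\to\infty$.
\end{lemma}

Given $\beta$ and $L$, choose $N\ge L/\beta^2$ such that $|\Delta_N-\Delta_\infty|\le\beta^2$. Then $1/N=o(\beta)$ and $L/N\to0$, so Theorem \ref{circ} gives Theorem \ref{main}. \qed

\section{The Gaussian ensemble}\label{sec4}

Now $X=\{N\rho(E)(\lambda_i-E)\}$. Let $\mu$ be the image of the measure $N\rho(\lambda)d\lambda$ under the same rescaling. Its density is bounded and equals $1+O(|x|/N)$. Put
\[
\nu=X-\mu,\qquad w(z)=\int\frac{\nu(dy)}{y-z},\qquad \alpha=\frac1{\beta N},\qquad\vartheta=\sqrt\beta+\alpha .
\]
Constants may depend on $E$, and $\|\cdot\|_4$ denotes the norm of $L^4(\P)$.

\subsection{A local law}
The following lemma is a variant of the local law of \cite{DLP}. Its centering is cruder, but it holds for all $1/N\le\beta\le1$.

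\begin{lemma}\label{local}
There is $c_0>0$ such that, if $\alpha,\beta\le1$, $|x|\le c_0N$ and $\eta>0$, then
\[
\|w(x+i\eta)\|_4\le C\big(\alpha+\eta^{-1}+\min(\eta^{-1/2},\beta^{-1/2}\eta^{-1})\big).
\]
\end{lemma}

We record two consequences. First, for $|t|\le c_0N$,
\begin{equation}\label{V}
V(t):=\sum_{z\in X}\frac1{1+(z-t)^2}\quad\text{satisfies}\quad\|V(t)\|_4\le C .
\end{equation}
Second, let $\varphi$ be a fixed smooth function supported in $[0,3]$, and let $1\le r\le c_0N/3$. The Helffer--Sj\"ostrand formula, with a cutoff at height $r$, gives
\begin{equation}\label{HS}
\|\nu(\varphi(\cdot/r))\|_4\le\frac Cr\int_0^{2r}\eta\sup_{0\le x\le3r}\|w(x+i\eta)\|_4\,d\eta\le C(\alpha r+\beta^{-1/2}).
\end{equation}

\subsection{Proof of Theorem \ref{gauss}}
We first prove \eqref{gbound}. We may assume that $\alpha$ and $\beta$ are small and that $L\le1/\beta$, since the bound is trivial otherwise.

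Let $q=\beta\varphi(\beta\,\cdot)$, where $\varphi$ is a smooth probability density supported in $[2,3]$. By \eqref{HS}, $\|X(q)-1\|_4\le C\vartheta$.

Let $x,y\in[0,3/\beta]$, and let $Y$ be a set of $N-1$ points. Recall that $\int\log|\lambda-t|\rho(t)dt=\lambda^2/4-1/2$ on $[-2,2]$. Hence the ratio of the densities of $Y\cup x$ and $Y\cup y$ is
\[
a(x,y,Y)=\exp\Big(\beta\int\log\frac{|x-z|}{|y-z|}\,(Y-\mu)(dz)\Big).
\]
So, for $F\ge0$,
\begin{equation}\label{exchange}
\int_\Lambda\E\sum_{y\in X}q(y)\,(aF)(x,y,X\setminus y)\,dx=\E\sum_{x\in X\cap\Lambda}\int q(y)F(x,y,X\setminus x)\,dy .
\end{equation}
Let $f$ again be the (bounded) density of $\xi=X\cap\Lambda$ with respect to $\Pi$. As in \eqref{papangelou}, $D_xf=f(\cc_x-1)$, where
\[
\cc_x=\E[W(x)\mid\xi],\qquad W(x)=\sum_{y\in X}q(y)\,a(x,y,X\setminus y).
\]

We split $\log a$ into a short-range part and a smooth part. Put
\begin{gather*}
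B_t(Y)=\frac\beta2\sum_{z\in Y}\log\big(1+(t-z)^{-2}\big),\qquad S=\log a+B_x(Y)-B_y(Y),\\
\psi(t)=\beta\int\log\frac{|t+i-z|}{|i-z|}\,\nu(dz).
\end{gather*}
By Minkowski's inequality,
\begin{equation}\label{short}
\int_j^{j+1}B_t(X)^2dt\le C\beta^2V(j)^2 .
\end{equation}
Whether $X=Y\cup x$ or $X=Y\cup y$, we have $S=\psi(x)-\psi(y)+O(\beta\log(1/\beta))$. Thus
\[
|S|\le S^*:=2\sup_{[0,3/\beta]}|\psi|+C\beta\log(1/\beta).
\]

To bound $S^*$, note that $|w|^4$ is subharmonic. For $1\le\eta\le1/\beta$, the mean value inequality on discs of radius $\eta/2$ and Lemma \ref{local} give
\[
\Big\|\sup_{0\le t\le3/\beta}|w(t+i\eta)|\Big\|_4\le C(\beta\eta)^{-1/4}(\alpha+\eta^{-1/2}).
\]
Now $\psi(t)$ is the real part of $-\beta\int w\,dz$ along the path $i\to i/\beta\to t+i/\beta\to t+i$. Integrating the last bound gives $\|S^*\|_4\le C\vartheta$.

Define
\[
\tilde a=\exp\big(\min(S,1)-B_x(Y)+\min(B_y(Y),\sqrt\beta)\big)\le a .
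\]
Let $\widetilde W$ be defined like $W$, with $\tilde a$ in place of $a$. Since $\log\tilde a\le2$,
\[
|\widetilde W(x)-1|\le|X(q)-1|+C\,X(q)\big(S^*+B_x(X)+\sqrt\beta\big).
\]
With \eqref{V} and \eqref{short}, this yields
\[
\E\int_\Lambda(\widetilde W(x)-1)^2dx\le CL\vartheta^2 .
\]
On the other hand, $\tilde a=a$ unless $S>1$ or $B_y(Y)>\sqrt\beta$. Apply \eqref{exchange} with $F$ the indicator of this event. Since $\|X(\Lambda)\|_4\le CL$ by \eqref{V}, we get
\[
\E\int_\Lambda(W-\widetilde W)\,dx\le\E\Big[X(\Lambda)\Big((S^*)^2+\frac1\beta\int q(y)B_y(X)^2dy\Big)\Big]\le CL\vartheta^2 .
\]
Now use Lemma \ref{cheeger} with $U=f$, $U'=f\,\E[\widetilde W-1\mid\xi]$ and $U''=f\,\E[W-\widetilde W\mid\xi]$. It gives $\Delta_N^{\rm G}\le C(\sqrt L\,\vartheta+L\vartheta^2)$. As $\Delta_N^{\rm G}\le1$, this proves \eqref{gbound}.

Finally, let $N^{-2/3}\ll\beta\ll1$, so that $\alpha^2=o(\beta)$. If $\beta L\to0$, then \eqref{gbound} tends to zero. If $\beta L\to\infty$, choose $r\le L$ with $1/\beta\ll r\ll\min(\alpha^{-2},N)$, and a nonzero smooth $\varphi$ supported in $[0,1]$. By \eqref{HS}, the statistic $X(\varphi(\cdot/r))$ lies, with probability tending to $1$, in a deterministic interval of length $o(\sqrt r)$. Under $\Pi$ this statistic is asymptotically Gaussian with variance $r\int\varphi^2$, so the same event has vanishing probability. Hence $\Delta_N^{\rm G}\to1$. \qed

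\appendix
\section{Proof of auxiliary results}

\subsection{Proof of Lemma \ref{palm}}
We use the Killip--Nenciu model \cite{KN}, with the coefficients in the reversed order of \cite{KS}. Let $b_k=(k+1)\beta/2$ for $k\le n-2$, and $b_{n-1}=0$. Let $\alpha_0,\dots,\alpha_{n-1}$ be independent, where $\alpha_k$ has density $\frac{b_k}\pi(1-|z|^2)^{b_k-1}$ on the unit disc, and $\alpha_{n-1}$ is uniform on the unit circle. Put
\[
\mathsf B_0(z)=z,\qquad \mathsf B_{k+1}(z)=z\,\frac{\mathsf B_k(z)-\bar\alpha_k}{1-\alpha_k\mathsf B_k(z)} .
\]
For the circular ensemble $Y$ with $n$ points, jointly in $x$,
\begin{equation}\label{product}
\chi_Y(x)\overset{d}{=}\prod_{k<n}\big|1-\alpha_k\mathsf B_k(e^{2\pi ix/N})\big|^\beta .
\end{equation}
If $\gamma$ has the above law with parameter $b$, then Gauss' summation formula gives
\begin{equation}\label{gaussF}
\E|1-\gamma|^{2y}=\frac{\Gamma(b+1)\Gamma(b+1+2y)}{\Gamma(b+1+y)^2}\qquad(b+1+2y>0).
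\end{equation}

Take $n=N-1$ and $\theta=2\pi|t|/N$. Set
\[
\gamma_k=\alpha_k\mathsf B_k(1),\qquad w_k=\mathsf B_k(e^{i\theta})/\mathsf B_k(1),\qquad s_k=|1-w_k| .
\]
Each $\gamma_k$ has the law of $\alpha_k$ and is independent of the past. Define
\[
\phi_k=\frac{|1-\gamma_k|^{2\beta}\,|1-\gamma_kw_k|^{-\beta}}{\E|1-\gamma_k|^\beta},\qquad
J_k=\frac{1-|\gamma_k|^2}{|1-\gamma_k|\,|1-\gamma_kw_k|}.
\]
Let $\omega_k=\prod_{j<k}\phi_j$ and $h_k=\E\omega_k$. Then $H(t)=h_n$. The recursion for $\mathsf B_k$ gives $s_0\le\theta$ and $s_{k+1}\le\theta+s_kJ_k$.

\smallskip
{\it Estimates for one step.} We drop the index $k$ and condition on the past. We claim that, for $\beta\le1/4$,
\begin{equation}\label{onestep}
1\le\E\phi\le1+\frac{C\beta^2s}{1+b},\qquad \E[\phi J]\le1,\qquad \E[\phi\sqrt J]\le1-\frac1{4b+1}.
\end{equation}

Let $T=\log|1-\gamma|-\log|1-\gamma w|$. By rotation invariance,
\[
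\E\phi-1=\frac{\E\big[|1-\gamma|^\beta(2\cosh\beta T-2)\big]}{\E|1-\gamma|^\beta},
\]
and the denominator is at least $1$. Let $\Xi=|\gamma|s/\min(|1-\gamma|,|1-\gamma w|)$. Then $e^{|T|}\le1+\Xi$, so
\[
2\cosh\beta T-2\le C\beta^2\min(\Xi^2,\Xi^{1/2}).
\]
The event $|\gamma|\le1/2$ contributes at most $4s^2\E|\gamma|^2=4s^2/(1+b)$ to the mean of this minimum. The event $|\gamma|>1/2$ has probability $(3/4)^b$. On it, the angular average of the minimum is at most $C\int_0^\pi\min((s/y)^2,(s/y)^{1/2})dy\le Cs$. This proves the first claim.

If $b=0$, then $J=0$ and the other claims hold. Let $b>0$ and $y\in\{1/2,1\}$. The exponents of $|1-\gamma|$ and $|1-\gamma w|$ in $\phi J^y$ are both nonpositive. By H\"older's inequality and rotation invariance, $\E[\phi J^y]$ is thus largest at $w=1$. Formula \eqref{gaussF}, with $b+y$ in place of $b$, then gives
\[
\E[\phi J^y]\le\frac{\Gamma(b+y)\,\Gamma(b+1+\beta-y)}{\Gamma(b)\,\Gamma(b+1+\beta)} .
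\]
For $y=1$ this equals $b/(b+\beta)$. For $y=1/2$ it is at most $b/(b+1/4)$, by Watson's inequality $\Gamma(x+\frac12)/\Gamma(x+1)\le(x+\frac14)^{-1/2}$. This proves \eqref{onestep}. In particular $h_k$ is nondecreasing.

\smallskip
{\it Iteration.} For $\zeta>0$ let $F(s)=\min(s/\sqrt\zeta,\sqrt s)$. This function is increasing, and $F(s+\theta)\le F(s)+\theta/\sqrt\zeta$. We use the second bound of \eqref{onestep} when $s_k<\zeta$, and the third when $s_k\ge\zeta$. This gives
\[
\E[\omega_{k+1}F(s_{k+1})]\le\E[\omega_kF(s_k)]-\frac{\E[\omega_k\sqrt{s_k}\,1_{s_k\ge\zeta}]}{4b_k+1}+\frac{\theta h_{k+1}}{\sqrt\zeta}.
\]
Summing over $k<j$, we obtain
\[
\sum_{k<j}\frac{\E[\omega_k\sqrt{s_k}\,1_{s_k\ge\zeta}]}{4b_k+1}\le\frac{(j+1)\theta h_j}{\sqrt\zeta}.
\]
Let $1\le i<j\le\min(2i,n)$. We have $\sum_{i\le k<j}(1+b_k)^{-1}\le C/\beta$ and $s_k\le\zeta+\sqrt{2s_k}\,1_{s_k\ge\zeta}$. The first bound of \eqref{onestep} therefore gives
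\[
h_j-h_i\le C\beta^2\sum_{i\le k<j}\frac{\E[\omega_ks_k]}{1+b_k}\le C\beta h_j\Big(\zeta+\frac{\beta i\theta}{\sqrt\zeta}\Big).
\]
If $\beta i\theta\le1$, choose $\zeta=(\beta i\theta)^{2/3}$. Otherwise use only $s_k\le2$. For $\beta_0$ small, we get
\[
h_j\le h_i\big(1+C\beta\min(1,(\beta i\theta)^{2/3})\big).
\]
Multiply over dyadic $i$, starting from $h_1\le1+C\beta^2\theta$. This yields $h_n\le(1+(\beta|t|)^{2/3})^{C\beta}$, which implies the lemma when $C\beta_0\le1$. \qed

\subsection{Proof of Lemma \ref{tvconv}}
Let $P_N$ be the law of $X\cap\Lambda$. Cut $\Lambda$ into cells of equal length $h\le1$. Let $\mathcal R$ be the Markov kernel that resamples each point uniformly in its cell.

By Cauchy--Schwarz and \eqref{B}, the pair correlation of $X$ is at most $B\,d(x-y)^\beta$. So a given cell contains two or more points with probability $O(h^2)$, uniformly in $N$. For $x,y$ in the same cell, Lemma \ref{palm} gives
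\[
d_{\TV}(\P^x,\P^y)\le(H(x-y)-1)^{1/2}\le Ch^{1/3}.
\]
Resampling one cell therefore changes $P_N$ by $O(h^2+h^{4/3})$ in total variation. Since Markov kernels are contractions, $d_{\TV}(P_N,\mathcal RP_N)\le CLh^{1/3}$.

The weak convergence $P_N\to P_\infty$ implies that the cell counts converge in law. So $\mathcal RP_N\to\mathcal RP_\infty$ in total variation. By lower semicontinuity, $d_{\TV}(P_\infty,\mathcal RP_\infty)\le CLh^{1/3}$ as well. Letting $N\to\infty$ and then $h\to0$ shows that $P_N\to P_\infty$ in total variation. \qed

\subsection{Proof of Lemma \ref{local}}
We combine the moment method of Bourgade, Mody and Pain \cite{BMP} with a differential inequality in the imaginary direction, as in \cite{DLP}. We work in the original variables. Let $z=x+i\eta$, with $x$ in a compact neighborhood of $E$ inside $(-2,2)$. Let $s(z)=\frac1N\sum_j(\lambda_j-z)^{-1}$, and let $m$ be the Stieltjes transform of $\rho$, so that $m^2+zm+1=0$. Put
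\[
a=(2-\beta)\alpha,\qquad Q=s^2+zs+1+as' .
\]
Integration by parts in \eqref{gbe} gives the loop equation
\[
\E[QF]=\frac2{\beta N^2}\,\E\sum_j\frac{\partial_{\lambda_j}F}{\lambda_j-z}.
\]
Take $F=Q\bar Q^2$. We have
\[
\sum_j\frac{|\partial_{\lambda_j}Q|}{|\lambda_j-z|}\le\Big(\frac{|2s+z|}{\eta^2}+\frac{2a}{\eta^3}\Big)\Im s\le C(1+|s|)^2\Big(\frac1{\eta^2}+\frac a{\eta^3}\Big).
\]
H\"older's inequality yields
\begin{equation}\label{Q}
\|Q\|_4\le\frac{C(1+\|s\|_4)}{\sqrt\beta N}\Big(\frac1\eta+\frac{\sqrt a}{\eta^{3/2}}\Big).
\end{equation}

The difference $v=s-m$ satisfies
\[
a\,\partial_\eta v=-i(s+m+z)v+i(Q-am').
\]
Here $|m'|\le C$ and $\Im(s+m+z)\ge\Im(m+z)\ge c>0$. Since $v\to0$ as $\eta\to\infty$,
\[
|v(x+i\eta)|\le\frac1a\int_\eta^\infty e^{-c(y-\eta)/a}\big(|Q(x+iy)|+Ca\big)\,dy .
\]
Let $\eta_0=C_0/N$ and $\mathsf M=\sup_{\eta\ge\eta_0}\|s(x+i\eta)\|_4<\infty$. Insert \eqref{Q}, and treat $\eta\ge a$ and $\eta<a$ separately. For $\eta\ge\eta_0$ we get
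\[
\|v\|_4\le C\alpha+C(1+\mathsf M)\min\Big(\frac1{\sqrt{N\eta}},\frac1{\sqrt\beta N\eta}\Big).
\]
Since $|m|\le1$, a large enough $C_0$ forces $\mathsf M\le C$.

For $\eta<\eta_0$, note that $|s'|\le\Im s/\eta$ and that $\eta\Im s$ increases with $\eta$. Hence $\|s\|_4\le C\eta_0/\eta$. The lemma follows, because $w(z)=\rho(E)^{-1}v\big(E+z/(N\rho(E))\big)$. \qed

\end{document}
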